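\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
{\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}
\newtheorem{ques}{Question}}

\newcommand{\LO}{\textrm{LO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Parabolic left orderings and right-angled Artin groups]{Parabolic left orderings and the Cantor--Bendixson rank for right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We single out a dynamical property, called Property $P$, of the isolated orderings obtained by twisting certain Dehornoy-like orderings. It forces any bounded element commuting with the ordered group to sit at an integer position. We use this to show that the Cantor--Bendixson rank of the space of left orderings is unbounded among finitely generated right-angled Artin groups, which answers a question of Clay and Reimer on bi-orderable groups. We also construct finitely generated positive cones in products of $\Z$ with any finite number of free groups of even rank.
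\end{abstract}
\maketitle

\section{Introduction}

A total ordering of a group $G$ is a {\it left-ordering} if it is invariant under left multiplication, and a {\it bi-ordering} if it is invariant under right multiplication as well. A left-ordering $<$ is determined by its {\it positive cone} $P=\{g \in G \:|\: 1<g\}$. The positive cones are exactly the subsemigroups $P$ such that $P$, $P^{-1}$ and $\{1\}$ partition $G$. In particular, one positive cone never properly contains another.

The sets $\{< \:|\: 1<g\}$ generate a topology on the set $\LO(G)$ of left-orderings. For countable $G$ this space is compact, metrizable and totally disconnected \cite{si}, and it is finite or uncountable \cite{l}. If a positive cone is finitely generated as a semigroup, then the ordering is an isolated point of $\LO(G)$.

The {\it Cantor--Bendixson rank} measures how far $\LO(G)$ is from being perfect. Let $X^{(\alpha)}$ be the $\alpha$-th derived set of a space $X$, obtained by deleting isolated points at successor steps and taking intersections at limit steps. The rank of $X$ is the least $\alpha$ with $X^{(\alpha)}=X^{(\alpha+1)}$. The rank of $\LO(G)$ is zero for non-cyclic free abelian groups \cite{si}, non-abelian free groups \cite{n1} and free products \cite{r}. It is positive for the braid groups \cite{dd}, for the groups $G_{m,n}=\langle x,y \:|\: x^{m}=y^{n}\rangle$ \cite{n2,i1}, and for many amalgamated free products \cite{i2}.

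Isolated orderings also occur in bi-orderable groups. Mann and Rivas found one on $F_{2}\times\Z$ \cite{mr}, where $F_{n}$ is the free group of rank $n$. Malicet, Mann, Rivas and Triestino showed that for $n \geq 2$ the group $F_{n}\times\Z$ has one exactly when $n$ is even \cite{mmrt}, and Su showed that the positive cone can then be chosen finitely generated \cite{su1,su2}. These results give rank at least one, but do not describe what remains after the isolated points are deleted.

Clay and Reimer \cite{cr} approached this through dense orderings. An ordering is {\it discrete} if it has a least positive element, and {\it dense} otherwise. They proved that for a non-abelian free group every left-ordering is a limit of dense ones, and that for a non-cyclic bi-orderable group every Conradian ordering is. They posed a question about general bi-orderable groups \cite[Question 1.4]{cr}, and observed that a negative answer would imply that $\LO(G)$ has rank $0$ or $1$ for every bi-orderable $G$.

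The aim of this paper is to show that the answer is affirmative. In fact no finite bound on the rank holds, even for right-angled Artin groups, which are bi-orderable \cite{dt}. Let
\[ A=\langle t,u_{1},u_{2},s,u_{4} \:|\: [t,u_{1}]=[t,u_{2}]=[t,s]=[s,u_{4}]=1\rangle \]
be the right-angled Artin group of a tree with five vertices, and put
\[ G_{n}=A\times (F_{2})^{n}\times\Z. \]
We will show in Theorem \ref{thm:main} that $\LO(G_{n})$ has a countable, open and closed subset whose $n$-th derived set consists of two points. Thus $\LO(G_{n})$ has rank at least $n+1$. We do not determine the exact rank.

For spaces of {\it bi-orderings}, Kazmi \cite{k} constructed countable groups realizing each finite rank $n\geq 2$. Those spaces are countable, which is impossible for an infinite $\LO(G)$. Our countable sets are open subsets of an uncountable space, and they have a different origin.

Our starting point is Ito's passage from a Dehornoy-like ordering to an isolated ordering \cite{i1}, which follows \cite{dd,n2}. It reverses the sign of the least positive element. The new least element is positive although its other conjugates are negative, and Ito's Property $F$ records this algebraically. In Section 2 we formulate a dynamical version, {\it Property $P$}, for a group $H$ with a central element $z$. We show that a bounded element commuting with $H$ must lie infinitesimally close to some power $z^{N}$. The integer $N$ is then a discrete parameter for left-orderings, and letting $N$ tend to $\pm\infty$ raises the rank by one (Theorems \ref{thm:product} and \ref{thm:step}).

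In Section 3 we verify Property $P$ for $F_{2g}\times\Z$, using Ito's ordering of $G_{2g+1,2}$. We obtain finitely generated positive cones in $F_{2g_{1}}\times\cdots\times F_{2g_{k}}\times\Z$ in Theorem \ref{thm:free}, and then prove the main theorem. As applications, every countable compact metrizable space of finite rank is open and closed in the space of left-orderings of some right-angled Artin group, and $G_{1}$ has a non-isolated discrete ordering which is not a limit of dense orderings.

\section{Parabolic orderings}

Let $z$ be a positive central element of a left-ordered group. An element $g$ is {\it $z$-bounded} if $z^{-k}<g<z^{k}$ for some $k>0$. Since $z$ is central, the $z$-bounded elements form a convex subgroup. We say $z$ is {\it cofinal} if this subgroup is the whole group.

\subsection{Property $P$}

\begin{defn}
Let $H$ be a group with a central element $z$. A left-ordering $<_{H}$ of $H$ has {\it Property $P$} (the {\it Parabolic property}) if there are an element $c\in H$ and an action of $H$ on $\R$ by increasing homeomorphisms such that the following hold.
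\begin{description}
\item[P1] $z(\theta)=\theta+1$ for all $\theta$. The orbit of $0$ is dense, and the stabilizer of $0$ is $\langle c\rangle$.
\item[P2] $c(\theta)<\theta$ for all $\theta\in\R-\Z$.
\item[P3] $1<_{H}h$ if and only if $h(0)>0$, or $h=c^{k}$ with $k>0$.
\end{description}
\end{defn}

By {\bf P3}, $c$ is the least positive element. By {\bf P2}, the conjugate $h^{-1}ch$ is negative unless $h(0)\in\Z$.

For the rest of this section we fix such $(H,<_{H},z,c)$ and put
\[ H_{+}=\{h\in H \:|\: h(0)>0\}. \]
Every $h\in H_{+}$ is a product of two elements of $H_{+}$. Indeed, by {\bf P1} there is $h_{1}$ with $0<h_{1}(0)<h(0)$, and then $h_{1}^{-1}h\in H_{+}$.

Let $L$ be a group, and let $<$ be a left-ordering of $L\times H$ extending $<_{H}$. We say that $\delta\in L\times\langle z\rangle$ is {\it infinitesimal} if $h^{-1}<\delta<h$ for all $h\in H_{+}$. Note that $L\times\langle z\rangle$ commutes with $H$.

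\begin{lem}
\label{lem:subgroup}
The infinitesimal elements form a subgroup, which contains no non-trivial power of $z$.
\end{lem}
\begin{proof}
Let $\delta,\delta'$ be infinitesimal and $h\in H_{+}$. Write $h=h_{1}h_{2}$ with $h_{1},h_{2}\in H_{+}$. Then
\[ \delta\delta'<\delta h_{1}=h_{1}\delta<h_{1}h_{2}=h, \qquad
\delta\delta'>\delta h_{2}^{-1}=h_{2}^{-1}\delta>h_{2}^{-1}h_{1}^{-1}=h^{-1}. \]
So $\delta\delta'$ is infinitesimal. The inequality $\delta<h$ means $\delta h^{-1}=h^{-1}\delta<1$, that is, $h^{-1}<\delta^{-1}$. In the same way $h^{-1}<\delta$ gives $\delta^{-1}<h$, so $\delta^{-1}$ is infinitesimal. Finally, for $k>0$ the element $z^{k}$ belongs to $H_{+}$, so it is not infinitesimal.
\end{proof}

The next lemma is where the twisted sign of $c$ is used.

\begin{lem}
\label{lem:key}
If $\gamma\in L$ is $z$-bounded, then there is a unique integer $N$ such that $\gamma z^{-N}$ is infinitesimal.
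\end{lem}
\begin{proof}
Since $\gamma$ is $z$-bounded,
\[ \theta=\sup\{h(0) \:|\: h\in H,\ h<\gamma\} \]
is a real number. By {\bf P3} and the density of the orbit of $0$, for $h\in H$ we have
\begin{equation}
\label{eq:cut}
h(0)<\theta \ \Rightarrow\ h<\gamma, \qquad h(0)>\theta \ \Rightarrow\ \gamma<h.
\end{equation}

Assume that $\theta\notin\Z$. Then $c(\theta)<\theta$ by {\bf P2}. By density and continuity there is $h\in H$ with $h(0)>\theta$ and $ch(0)<\theta$. By (\ref{eq:cut}) we have $\gamma<h$ and $ch<\gamma$, hence
\[ c\gamma<ch<\gamma. \]
On the other hand $c$ is positive and commutes with $\gamma$, so $c\gamma=\gamma c>\gamma$. This is a contradiction.

Thus $\theta$ is an integer $N$. For $h\in H_{+}$, (\ref{eq:cut}) gives $z^{N}h^{-1}<\gamma<z^{N}h$, so $\gamma z^{-N}$ is infinitesimal. Uniqueness follows from Lemma \ref{lem:subgroup}.
\end{proof}

\subsection{Orderings of direct products}

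Now we describe all extensions of $<_{H}$ to $L\times H$ in which $z$ is cofinal.

Let $N:L\rightarrow\Z$ be a homomorphism, and put
\[ \gamma_{N}=\gamma z^{-N(\gamma)}, \qquad L_{N}=\{\gamma_{N} \:|\: \gamma\in L\}. \]
Then $L_{N}\cong L$, and $L\times H$ is the internal direct product of $L_{N}$ and $H$. We let $L\times H$ act on $\R$ by letting $L_{N}$ act trivially. The stabilizer of $0$ is $D_{N}=L_{N}\times\langle c\rangle$, which we identify with $L\times\langle c\rangle$ by $\gamma_{N}c^{k}\mapsto\gamma c^{k}$.

Given a left-ordering $\prec$ of $L\times\langle c\rangle$ with $1\prec c$, we define a left-ordering $\Phi_{N}(\prec)$ of $L\times H$ lexicographically. The element $\gamma_{N}h$, where $\gamma\in L$ and $h\in H$, is positive if
\[ h(0)>0, \qquad\textrm{or}\qquad h\in\langle c\rangle \textrm{ and } 1\prec\gamma h. \]
This ordering extends $<_{H}$, the element $z$ is cofinal, and $D_{N}$ is a convex subgroup ordered by $\prec$. The map $\Phi_{N}$ is continuous and injective, so by compactness it is a homeomorphism onto its image.

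\begin{thm}
\label{thm:product}
Let $<$ be a left-ordering of $L\times H$ which extends $<_{H}$ and in which $z$ is cofinal. Then $<$ equals $\Phi_{N}(\prec)$ for a unique pair $(N,\prec)$.
\end{thm}
\begin{proof}
For $\gamma\in L$ let $N(\gamma)$ be the integer given by Lemma \ref{lem:key}. By Lemma \ref{lem:subgroup} and the uniqueness in Lemma \ref{lem:key}, $N$ is a homomorphism.

Let $\gamma\in L$ and $h\in H$. If $h(0)>0$ then $h^{-1}<\gamma_{N}$, so $1<h\gamma_{N}=\gamma_{N}h$. If $h(0)<0$ then $h^{-1}\in H_{+}$ and $\gamma_{N}<h^{-1}$, so $\gamma_{N}h<1$. Hence $<$ equals $\Phi_{N}(\prec)$, where $\prec$ is the restriction of $<$ to $D_{N}$.

In any ordering $\Phi_{N}(\prec)$ the elements of $L_{N}$ are infinitesimal. So the ordering determines $N$ by Lemma \ref{lem:key}, and then it determines $\prec$.
\end{proof}

The construction preserves the two finiteness properties we need.

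\begin{prop}
\label{prop:fg}
\begin{enumerate}
\item If $\prec$ is discrete, then so is $\Phi_{N}(\prec)$.
\item If the positive cones of $<_{H}$ and $\prec$ are finitely generated, then so is the positive cone of $\Phi_{N}(\prec)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) holds because $D_{N}$ is convex.

For (2), let $S$ be a finite set generating the positive cone of $<_{H}$, and put $S_{+}=S\cap H_{+}$. Let $T\subset D_{N}$ be a finite set generating the positive cone of $\prec$. The group $L_{N}$ is a quotient of $D_{N}$, so it has a finite symmetric generating set $E$. We show that the finite set $T\cup S\cup ES_{+}$, whose elements are all positive, generates the positive cone.

Positive elements of $D_{N}$ are products of elements of $T$. Any other positive element is $\delta_{1}\cdots\delta_{r}h$ with $\delta_{i}\in E$ and $h\in H_{+}$, and we may assume $r\geq 1$. Write $h=h_{1}\cdots h_{r}$ with $h_{i}\in H_{+}$. Since $L_{N}$ commutes with $H$,
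\[ \delta_{1}\cdots\delta_{r}h=(\delta_{1}h_{1})\cdots(\delta_{r}h_{r}). \]
Each $h_{i}$ is a word in $S$. It contains a letter of $S_{+}$, because the other letters fix $0$. Moving $\delta_{i}$ next to that letter expresses $\delta_{i}h_{i}$ as a word in $S\cup ES_{+}$.
\end{proof}

\subsection{Extensions by $\Z$}

Let $K$ be a left-ordered group and $K\rtimes\langle t\rangle$ a semidirect product with $\Z$. The ordering of $K$ has two {\it lexicographic} extensions. In these $K$ is convex, and $t$ is respectively positive and negative.

First we give a condition under which there are no other extensions. It is modelled on the Klein bottle relation $tvt^{-1}=v^{-1}$, which underlies Tararin's groups with finitely many left-orderings \cite{km}.

\begin{prop}
\label{prop:two}
Let $P$ be the positive cone of $K$, let $v\in K$, and put $v'=tvt^{-1}$. Assume that for each $g\in K$ there are $k,l>0$ with $v^{-k}<g$ and $(v')^{l}<g$. Then the positive cones of the two lexicographic extensions are generated by $P\cup\{t\}$ and $P\cup\{t^{-1}\}$. Every left-ordering of $K\rtimes\langle t\rangle$ extending that of $K$ is one of these two.
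\end{prop}
\begin{proof}
Taking $g=1$ shows that $v$ and $(v')^{-1}$ lie in $P$. For $g\in K$ and $k,l$ as in the hypothesis,
\[ tg=(v')^{-k}\,t\,(v^{k}g)\in PtP, \qquad
t^{-1}g=v^{l}\,t^{-1}\,((v')^{-l}g)\in Pt^{-1}P. \]
This proves the first assertion. The positive cone of any extension contains $P$ and one of $t^{\pm1}$. So it contains one of the two lexicographic cones, and is therefore equal to it.
\end{proof}

Next we show that taking a product with $H$ adds one level of accumulation to the set of extensions.

Let $\Gamma=L\rtimes\langle t\rangle$. We identify an integer $N$ with the homomorphism $\Gamma\rightarrow\Z$ which kills $L$ and sends $t$ to $N$. Fix a left-ordering $\prec_{0}$ of $L\times\langle c\rangle$ with $1\prec_{0}c$, and put
\begin{eqnarray*}
V & = & \{\textrm{left-orderings of } \Gamma\times\langle c\rangle \textrm{ extending } \prec_{0}\},\\
V' & = & \{\textrm{left-orderings of } \Gamma\times H \textrm{ extending } \Phi_{0}(\prec_{0})\}.
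\end{eqnarray*}
Both sets are compact. Let $<_{+},<_{-}\in V'$ be the two lexicographic extensions to $\Gamma\times H=(L\times H)\rtimes\langle t\rangle$.

\begin{thm}
\label{thm:step}
In this situation
\[ V'=\{<_{-}\}\ \sqcup\ \coprod_{N\in\Z}\Phi_{N}(V)\ \sqcup\ \{<_{+}\}. \]
Each $\Phi_{N}(V)$ is open and closed in $V'$ and homeomorphic to $V$. Every neighborhood of $<_{\pm}$ contains $\Phi_{N}(V)$ when $\pm N$ is sufficiently large.
\end{thm}
\begin{proof}
Take an ordering in $V'$, and let $W$ be the convex subgroup of $z$-bounded elements. It contains $L\times H$, because $z$ is cofinal for $\Phi_{0}(\prec_{0})$. If $W$ contains a non-trivial power of $t$, then it contains $t$ by convexity. So $W$ is either $L\times H$ or $\Gamma\times H$. In the first case the ordering is $<_{+}$ or $<_{-}$.

In the second case Theorem \ref{thm:product} shows that the ordering is $\Phi_{N}(\prec)$ for a unique homomorphism $N:\Gamma\rightarrow\Z$ and a unique ordering $\prec$ of $\Gamma\times\langle c\rangle$. The restriction of $\Phi_{N}(\prec)$ to $L\times H$ is obtained by restricting $N$ to $L$ and $\prec$ to $L\times\langle c\rangle$. By the uniqueness in Theorem \ref{thm:product}, it equals $\Phi_{0}(\prec_{0})$ if and only if $N$ kills $L$ and $\prec$ belongs to $V$. This proves the decomposition.

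Fix $h\in H$ with $0<h(0)<1$. Inside $V'$, the set $\Phi_{N}(V)$ is defined by the two inequalities $z^{N-1}h<t<z^{N}h$, so it is open and closed.

Finally, the closed subsets of $V'$ defined by $z^{k}<t$ decrease with $k$, and their intersection is $\{<_{+}\}$. By compactness every neighborhood of $<_{+}$ contains one of them, and the $k$-th one contains $\Phi_{N}(V)$ for all $N>k$. The case of $<_{-}$ is symmetric.
\end{proof}

\begin{cor}
\label{cor:step}
If $V^{(n)}$ is finite and non-empty for an integer $n\geq0$, then $(V')^{(n+1)}=\{<_{-},<_{+}\}$.
\end{cor}
\begin{proof}
The set $(V')^{(n)}$ meets each open set $\Phi_{N}(V)$ in the finite non-empty set $\Phi_{N}(V^{(n)})$. These finite sets accumulate at both $<_{-}$ and $<_{+}$, and nowhere else.
\end{proof}

\section{Left orderings of right-angled Artin groups}

In this section we produce orderings with Property $P$ and apply the results of Section 2 to them.

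\subsection{Construction of parabolic orderings}

Let $m\geq3$ be odd. In
\[ G_{m,2}=\langle x,y \:|\: x^{m}=y^{2}\rangle \]
put $z=x^{m}$, $a=x$ and $b=yx^{1-m}$. We use the following theorem, due to Navas \cite{n2} and extended to all $G_{m,n}$ by Ito \cite[Theorem 4]{i1}: {\it the semigroup generated by $a$ and $b$ is a positive cone of $G_{m,2}$.} In the language of \cite{i1}, $\{a,b\}$ is the twisted generating set of a Dehornoy-like ordering.

We recall the action of $G_{m,2}$ on the line. Take a regular ideal $m$-gon in the hyperbolic plane, with vertices $q_{0},\ldots,q_{m-1}$ in cyclic order. Let $X$ be the rotation about its center taking $q_{i}$ to $q_{i+1}$. Let $Y$ be the half-turn about the point of the side $q_{0}q_{1}$ closest to the center. These generate a Hecke group, which is a lattice isomorphic to $\Z_{m}*\Z_{2}$. The orbit of $q_{0}$ is dense in the circle at infinity, and the stabilizer of $q_{0}$ is generated by the parabolic element $YX$.

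Identify the circle with $\R/\Z$ so that the vertices lift to an increasing sequence $(p_{i})_{i\in\Z}$ with $p_{0}=0$ and $p_{i+m}=p_{i}+1$. Choose the lifts $x,y$ of $X,Y$ with
\begin{equation}
\label{eq:lift}
x(p_{i})=p_{i+1}, \qquad y(p_{0})=p_{1}, \qquad y(p_{1})=p_{m}.
\end{equation}
Then $x^{m}=y^{2}$ is the translation by $1$, and the group of all lifts is $G_{m,2}$.

The element $b=yxz^{-1}$ fixes $0$ and generates its stabilizer. It is a lift of a parabolic element, so its fixed set is $\Z$. Moreover $b(p_{m-1})=y(p_{0})=p_{1}<p_{m-1}$, so $b(\theta)<\theta$ for all $\theta\notin\Z$. Thus {\bf P3} with $c=b$ defines a left-ordering $<_{A}$ of $G_{m,2}$ having Property $P$. Both $a$ and $b$ are $<_{A}$-positive, so by the theorem above they generate the positive cone of $<_{A}$.

Let $\chi:G_{m,2}\rightarrow\Z$ be the abelianization, given by $\chi(x)=2$ and $\chi(y)=m$. We have $\chi(z)=2m$. So $F=\textrm{Ker}\,\chi$ meets $\langle z\rangle$ trivially, and maps isomorphically onto the commutator subgroup of $\Z_{m}*\Z_{2}$. Hence $F$ is free on
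\[ u_{i}=x^{i}yx^{-i}y^{-1} \qquad (1\leq i\leq m-1), \]
and
\[ H_{m}:=\chi^{-1}(2m\Z)=F\times\langle z\rangle\cong F_{m-1}\times\Z. \]

The existence of a finitely generated positive cone in this group is Su's theorem \cite{su1,su2}, and the idea of restricting $<_{A}$ to a subgroup of finite index is taken from \cite{su1}. We include a proof because we also need Property $P$.

\begin{lem}
\label{lem:block}
The restriction of $<_{A}$ to $H_{m}$ has Property $P$ with $c=b^{2m}$, and its positive cone is finitely generated.
\end{lem}
\begin{proof}
Since $m$ is odd, $\chi(b)=2-m$ is coprime to $2m$. So $1,b,\ldots,b^{2m-1}$ represent the cosets of $H_{m}$. It follows that $H_{m}\cap\langle b\rangle=\langle c\rangle$, and that $H_{m}$ and $G_{m,2}$ have the same orbit of $0$. This gives Property $P$.

Consider the finitely many elements of $H_{m}$ of the form $b^{j}eb^{-k}$, with $e\in\{a,b\}$ and $0\leq j,k<2m$. For $e=b$ such an element is $1$ or $c$. For $e=a$ it sends $0$ to $b^{j}(p_{1})>0$, so it is positive. A positive element of $H_{m}$ is a word $e_{1}\cdots e_{r}$ in $a$ and $b$. Choose $0\leq j_{i}<2m$ with $e_{1}\cdots e_{i}\in H_{m}b^{j_{i}}$, so that $j_{0}=j_{r}=0$. Then
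\[ e_{1}\cdots e_{r}=\prod_{i=1}^{r}b^{j_{i-1}}e_{i}b^{-j_{i}} \]
is a product of the elements just considered.
\end{proof}

This already gives new groups with isolated orderings.

\begin{thm}
\label{thm:free}
For all $g_{1},\ldots,g_{k}\geq1$, the group $F_{2g_{1}}\times\cdots\times F_{2g_{k}}\times\Z$ has a finitely generated positive cone.
\end{thm}
\begin{proof}
The case $k=1$ is Lemma \ref{lem:block}. For $k>1$ put $L=F_{2g_{1}}\times\cdots\times F_{2g_{k-1}}$ and $H=H_{2g_{k}+1}$. By induction $L\times\langle c\rangle$ has an ordering $\prec$ with finitely generated positive cone. Reversing it if necessary, we may assume $1\prec c$. By Proposition \ref{prop:fg} the ordering $\Phi_{0}(\prec)$ of $L\times H$ has a finitely generated positive cone.
\end{proof}

\subsection{The Cantor--Bendixson rank}

Let $A$ be the right-angled Artin group from the introduction. Putting $u_{3}=ts^{-1}$ and eliminating $s$, we see that $A=F_{4}\rtimes\langle t\rangle$, where $F_{4}$ is free on $u_{1},u_{2},u_{3},u_{4}$ and
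\[ tu_{i}t^{-1}=u_{i}\quad(i=1,2,3), \qquad tu_{4}t^{-1}=u_{3}u_{4}u_{3}^{-1}. \]
We identify this $F_{4}$ with the subgroup $F$ of $G_{5,2}$. Then
\[ G_{0}=A\times\langle z\rangle=H_{5}\rtimes\langle t\rangle. \]

\begin{lem}
\label{lem:base}
The ordering $<_{A}$ of $H_{5}$ has exactly two extensions to $G_{0}$. Both are discrete and have finitely generated positive cones.
\end{lem}
\begin{proof}
We verify the hypothesis of Proposition \ref{prop:two} by a ping-pong computation. For $0\leq i\leq4$ put $y_{i}=x^{i}yx^{-i}$ and $I_{i}=(p_{i},p_{i+1})$. Then $y_{i}^{2}=z$ and $u_{i}=y_{i}y_{0}^{-1}$. By (\ref{eq:lift}), $y_{i}$ maps $(p_{i+1},p_{i+5})$ onto $I_{i}+1$. This interval $(p_{i+1},p_{i+5})$ contains $I_{j}$ for $j>i$, and $I_{j}+1$ for $j<i$. Therefore
\begin{equation}
\label{eq:pingpong}
y_{i}(I_{j})\subset I_{i}+1 \quad(j>i), \qquad y_{i}(I_{j})\subset I_{i} \quad(j<i).
\end{equation}

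Let $w=u_{1}u_{4}$ and $w'=twt^{-1}=u_{1}u_{3}u_{4}u_{3}^{-1}$. Using $y_{i}^{-1}=y_{i}z^{-1}$, we get
\[ w=y_{1}y_{0}y_{4}y_{0}\,z^{-2}, \qquad w'=y_{1}y_{0}y_{3}y_{0}y_{4}y_{3}\,z^{-3}. \]
Apply the letters $y_{i}$ of these words to $I_{1}$, from right to left. By (\ref{eq:pingpong}) the successive images are contained in
\[ I_{0}+1,\quad I_{4}+1,\quad I_{0}+2,\quad I_{1}+2 \]
for $w$, and in
\[ I_{3},\quad I_{4},\quad I_{0}+1,\quad I_{3}+1,\quad I_{0}+2,\quad I_{1}+2 \]
for $w'$. Hence $w(I_{1})\subset I_{1}$ and $w'(I_{1})\subset I_{1}-1$.

Now put $v=w^{2}z$, so that $v'=tvt^{-1}=(w')^{2}z$. Then $v(I_{1})\subset I_{1}+1$ and $v'(I_{1})\subset I_{1}-1$. Since $I_{1}\subset(0,1)$ and both maps commute with $z$, we obtain $v^{k}(0)>k-1$ and $(v')^{k}(0)<1-k$ for $k>0$. The first inequality gives $v^{-k}(0)<1-k$. So for each $g\in H_{5}$, both $v^{-k}$ and $(v')^{k}$ are smaller than $g$ when $k$ is large.

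The lemma now follows from Proposition \ref{prop:two} and Lemma \ref{lem:block}. The two extensions are discrete because $H_{5}$ is convex in them.
\end{proof}

We are ready to prove the main theorem.

\begin{thm}
\label{thm:main}
For every $n\geq0$, the space of left-orderings of the right-angled Artin group $G_{n}=A\times(F_{2})^{n}\times\Z$ has an open and closed subset $V_{n}$ with the following properties.
\begin{enumerate}
\item $V_{n}$ is countable, and $V_{n}^{(n)}$ consists of exactly two points.
\item Every ordering in $V_{n}$ is discrete.
\item Every isolated ordering in $V_{n}$ has a finitely generated positive cone.
\end{enumerate}
In particular, the Cantor--Bendixson rank of $\LO(G_{n})$ is at least $n+1$.
\end{thm}
\begin{proof}
Put
\[ L_{n}=F_{4}\times(F_{2})^{n}, \qquad \Gamma_{n}=A\times(F_{2})^{n}=L_{n}\rtimes\langle t\rangle, \qquad K_{n}=L_{n}\times\Z. \]
Thus $G_{n}=\Gamma_{n}\times\Z=K_{n}\rtimes\langle t\rangle$. We define left-orderings $<_{n}$ of $K_{n}$, in which the generator of the last factor $\Z$ is positive.

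Let $<_{0}$ be the ordering $<_{A}$ of $K_{0}=H_{5}$. For $n\geq1$ take $H=H_{3}=F_{2}\times\langle z\rangle$ with the ordering of Lemma \ref{lem:block}. Identify the generator of the last factor of $G_{n-1}$ with $c\in H$, and that of $G_{n}$ with $z$. Then
\[ K_{n-1}=L_{n-1}\times\langle c\rangle,\quad G_{n-1}=\Gamma_{n-1}\times\langle c\rangle,\quad
K_{n}=L_{n-1}\times H,\quad G_{n}=\Gamma_{n-1}\times H. \]
Let $<_{n}$ be $\Phi_{0}(<_{n-1})$. By Lemma \ref{lem:block} and Proposition \ref{prop:fg}, each $<_{n}$ is discrete and has a finitely generated positive cone.

Let $V_{n}$ be the set of left-orderings of $G_{n}$ extending $<_{n}$. It is defined by the positivity of the finitely many generators of that cone, so it is open and closed in $\LO(G_{n})$.

We prove (1)--(3) by induction. The case $n=0$ is Lemma \ref{lem:base}. For $n\geq1$, Theorem \ref{thm:step} applies with $V=V_{n-1}$ and $V'=V_{n}$, and gives
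\[ V_{n}=\{<_{-}\}\ \sqcup\ \coprod_{N\in\Z}\Phi_{N}(V_{n-1})\ \sqcup\ \{<_{+}\}. \]
So $V_{n}$ is countable, and $V_{n}^{(n)}=\{<_{-},<_{+}\}$ by Corollary \ref{cor:step}. The orderings $<_{\pm}$ are discrete because $K_{n}$ is convex in them, and the others are discrete by Proposition \ref{prop:fg} (1). The isolated points of $V_{n}$ are the images of the isolated points of $V_{n-1}$ under the maps $\Phi_{N}$, so (3) follows from Proposition \ref{prop:fg} (2).

Since $V_{n}$ is open, $\LO(G_{n})^{(k)}\cap V_{n}=V_{n}^{(k)}$ for all $k$. This set is non-empty for $k=n$ and empty for $k=n+1$. Hence the rank of $\LO(G_{n})$ is at least $n+1$.
\end{proof}

\begin{cor}
Every non-empty countable compact metrizable space of finite Cantor--Bendixson rank is homeomorphic to an open and closed subset of $\LO(G)$, for some finitely generated right-angled Artin group $G$.
\end{cor}
\begin{proof}
For such a space $X$ there is $n$ such that $X^{(n)}$ is finite and non-empty, say with $k$ points. By the Mazurkiewicz--Sierpi\'nski theorem \cite{ms}, the pair $(n,k)$ determines $X$ among countable compact metrizable spaces. The set $V_{n+1}^{(n)}$ has infinitely many isolated points. Choose $k$ of them, and an open and closed subset of $V_{n+1}$ which meets $V_{n+1}^{(n)}$ in exactly these points. This subset is homeomorphic to $X$.
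\end{proof}

\subsection{Discrete orderings which are not limits of dense orderings}

We return to the question of Clay and Reimer. The smallest example in our family is $G_{1}=A\times F_{2}\times\Z$, whose defining graph has eight vertices.

\begin{cor}
The group $G_{1}$ is finitely presented and bi-orderable, and $\LO(G_{1})$ has Cantor--Bendixson rank at least two. It has a discrete left-ordering which is neither isolated nor a limit of dense left-orderings. In particular, \cite[Question 1.4]{cr} has an affirmative answer.
\end{cor}
\begin{proof}
Right-angled Artin groups are bi-orderable \cite{dt}, and the rank is at least two by Theorem \ref{thm:main}. The ordering $<_{+}$ in $V_{1}$ is not isolated, and $V_{1}$ is a neighborhood of it which consists of discrete orderings. The last assertion follows because a negative answer would bound the rank by one.
\end{proof}

\begin{rem}
The neighborhood $V_{1}$ is easy to visualize. The subgroup $F_{2}\times\langle z\rangle$ acts on the line through the modular group, and $t$ is forced either to act as a translation $z^{N}$ or to exceed all such translations in absolute value. In the first case $tz^{-N}$ fixes the base point, and only its sign remains to be chosen. So the isolated points of $V_{1}$ are indexed by $\Z\times\{+,-\}$, and they converge to $<_{\pm}$ as $N\rightarrow\pm\infty$.
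\end{rem}

\begin{ques}
Theorem \ref{thm:main} describes only an open subset of $\LO(G_{n})$, and each step of our construction raises the dimension of the group. We therefore ask the following.
\begin{enumerate}
\item {\em Is the Cantor--Bendixson rank of $\LO(G_{n})$ exactly $n+1$?}
\item {\em Is the rank of $\LO(G)$ finite for every finitely generated right-angled Artin group $G$?}
\item {\em Which right-angled Artin groups have an isolated left-ordering?}
\end{enumerate}
\end{ques}

\end{document}
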